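\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\calB}{\mathcal B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\seg}[2]{[#1,#2\rangle}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Efficiency in Bidding Games:\\ Cycles, Payment Rules, and the Number of Chips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bidding game, two players spend play money on the right to move. \citet{MKT} proved that if the game is acyclic and binary, the winner of each round pays the loser, and there are enough chips, then some pure subgame-perfect equilibrium is monotone in the budget, is always Pareto-efficient, and attains every efficient outcome for some budget.

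We prove that such an equilibrium exists on every finite binary graph, cycles included, provided that endless play is the worst outcome. With continuous bids this holds for a wide class of payment rules, including all Taxman rules and the Poorman rule, which was left open. With discrete Richman bids we find the exact number of chips: if every efficient outcome is at most $d$ moves away, then $2^{d-1}-1$ chips suffice for efficiency and $2^d-1$ for attaining all efficient outcomes, and both bounds are tight.

We also show that efficiency fails with three or more players, and we disprove the conjecture that the theorem extends to random tie-breaking.

\medskip\noindent\textit{JEL classification:} C72; C78

\noindent\textit{Keywords:} Bidding games; Richman games; Poorman games; Pareto efficiency; Bargaining
\end{abstract}

\section{Introduction}

Can play money stop two negotiators from wasting a good deal? Suppose that three proposals come up in rotation, one favoring each side and one a compromise. Each side receives some tokens, and in every round they bid for the right to decide whether to adopt the current proposal or pass to the next. The tokens are worthless once a proposal is adopted. We would like the negotiation to end, and to end in a proposal that cannot be improved for both sides. We would also like more tokens to mean a better deal.

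Games with this kind of bidding were introduced by \citet{LLPU,LLPSU}, who solved the zero-sum case on finite graphs. The winning bid may go to the opponent (the \emph{Richman} rule), go to a bank (the \emph{Poorman} rule), or be split between the two (a \emph{Taxman} rule).

\citet{MKT}, henceforth MKT, took up general utilities. Their main result (Theorem~7 there) concerns acyclic games of height $k$ with at most two moves per state, played under the Richman rule with $R\cdot2^k$ chips, where $R\ge4$ is even. It says that a particular pure subgame-perfect equilibrium (PSPE), the \emph{Bottom Equilibrium}, is monotone in the budget, always reaches a Pareto-efficient outcome, and reaches each efficient outcome under some budget. They carried the result over to continuous Richman bids, and showed that it fails with three moves per state.

That theorem does not cover our negotiation, which has a cycle. Nor does it cover the familiar arrangement in which the winner of an auction pays the auctioneer. MKT asked whether their results hold under the Poorman rule and with more than two players, and conjectured that they hold under random tie-breaking (Sections 8.2 and 8.3 there).

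\paragraph{Paper structure and contribution}
Section~\ref{sec:model} defines the model. In Section~\ref{sec:round} we solve a single round. The budgets at which its outcome changes obey a general-sum version of Richman's averaging formula. Moreover, the round has an equilibrium leading to \emph{any} child in which that outcome is attained. This freedom is what allows us to handle cycles.

Section~\ref{sec:main} contains the main theorem. It establishes all three properties on every finite binary graph, both for continuous bids under any \emph{regular} payment rule and for discrete Richman bids with the optimal number of chips. In acyclic Richman games the outcome is that of the Bottom Equilibrium. For example, bargaining over $k$ items is efficient with $2^{k-1}-1$ chips, where MKT require at least $2^{k+2}$. We also prove the theorem for discrete Poorman bids with large budgets, though in this case only for acyclic games.

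Section~\ref{sec:limits} answers the other two questions in the negative. With three or more players, every equilibrium may be inefficient. With random tie-breaking, a game of height two may have no pure equilibrium.

\section{Model}\label{sec:model}

We follow the conventions of MKT. Player~1 is \emph{white} (she) and player~2 is \emph{black} (he).

\subsection{Bidding games}

\begin{definition}
A \emph{binary game structure} $G$ is a finite directed graph on a set $S$ of states. Each \emph{terminal} state has no children and carries a pair of utilities, called its \emph{outcome}. Every other state has one or two children and can reach a terminal. Cycles are allowed, and a play that never ends is worse for both players than any outcome.
\end{definition}

We count a single child twice. As in MKT, a player who is indifferent between two distinct outcomes prefers the one that is better for the other player. This gives strict linear orders $\succ_1,\succ_2$ on outcomes. An outcome \emph{dominates} another if both players prefer it, which is the usual Pareto dominance of utility pairs.

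Let $T(s)$ be the set of outcomes reachable from $s$, and let $P(s)$ be the set of undominated outcomes in $T(s)$. Let $\dist(s,p)$ be the length of a shortest path from $s$ to a terminal with outcome $p$, and put
\[
d=d(G)=\max\{\dist(s,p): s\in S,\ p\in P(s)\}.
\]
Thus $d<|S|$, and in an acyclic game $d$ is at most the height.

\paragraph{Playing a round}
Let $B\in\calB$ denote white's budget. The players simultaneously choose \emph{actions}, each consisting of an affordable bid and a child of the current state. The higher bid wins, with ties going to white, and play moves to the child named by the winner. White's new budget is $W(B,b)$ if she wins with bid $b$, and $L(B,b)$ if black wins with bid $b$. We consider two settings.

In the \emph{discrete} setting there are $M$ chips and the Richman rule applies: $\calB=\{0,\ldots,M\}$, bids are integers, $W(B,b)=B-b$ and $L(B,b)=B+b$.

In the \emph{continuous} setting $\calB=[0,1]$, and budgets and bids are fractions of the money still in play. White may bid any $b\in[0,B]$ and black any $b\in[0,1-B]$. The payment rule can be any regular one.

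\begin{definition}
A continuous payment rule $(W,L)$ is \emph{regular} if:
\begin{enumerate}[label=(R\arabic*)]
\item $W(B,0)=L(B,0)=B$; $W$ is weakly decreasing and $L$ weakly increasing in $b$; and $L(0,b)\to0$ as $b\to0$.
\item For $0<B<1$, both functions are continuous in $(B,b)$, strictly increasing in $B$ and strictly monotone in $b$, with $W(B,B)=0$ and $L(B,1-B)=1$.
\end{enumerate}
\end{definition}

\paragraph{Example: Taxman rules}
If the bank takes a fraction $\tau\in[0,1]$ of the winning bid and the loser receives the rest, then
\[
W(B,b)=\frac{B-b}{1-\tau b},\qquad L(B,b)=\frac{B+(1-\tau)b}{1-\tau b}.
\]
This rule is regular for every $\tau$, including $\tau=0$ (Richman) and $\tau=1$ (Poorman).\footnote{We read $0/0$ as $1$. When both players are broke, white wins every round for free, as she does when only black is broke.} Regularity also allows nonlinear taxes and different taxes for the two players.

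\subsection{Subgame perfect equilibria}

Our strategy profiles are pure and depend only on the pair $(s,B)$. Such a profile is a \emph{PSPE} if no player can gain, from any $(s,B)$, by switching to another strategy, even a history-dependent one. Write $\mu_s(B)$ for the outcome reached from $(s,B)$.

\begin{definition}
A profile is \emph{monotone} if $B<B'$ implies $\mu_s(B)\preceq_1\mu_s(B')$ and $\mu_s(B)\succeq_2\mu_s(B')$. It is \emph{Pareto-optimal} if every value of $\mu_s$ is in $P(s)$, and \emph{Pareto-surjective} if every member of $P(s)$ is a value of $\mu_s$. Each property is required at every state $s$.
\end{definition}

\section{The Structure of a Single Round}\label{sec:round}

\subsection{Cuts and staircases}

The following notation lets us treat both settings at once. A \emph{cut} is an element of $\Theta=\{0,\ldots,M+1\}$ in the discrete setting, and of $\Theta=[0,1]$ in the continuous one. Let $\omega$ be the largest cut. A budget $B$ \emph{clears} $\theta$ if $B\ge\theta$ and $\theta\ne\omega$. We write $\seg ae$ for the set of budgets that clear $a$ but not $e$. This set is nonempty exactly when $a<e$.

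A map $f$ from budgets to outcomes is a \emph{staircase} if there are cuts $0=\theta_0\le\cdots\le\theta_q=\omega$ and outcomes $t_1,\ldots,t_q$, increasing for white and decreasing for black, with $f=t_j$ on $\seg{\theta_{j-1}}{\theta_j}$. No value of a staircase dominates another. For any outcome $t$, define the cuts $A_f(t)$ and $D_f(t)$ by
\[
f(B)\succ_1t\iff B\text{ clears }A_f(t),\qquad
f(B)\succ_2t\iff B\text{ does not clear }D_f(t).
\]

The first lemma is the zero-sum threshold calculation of \citet{LLPSU} and \citet{DP}, adapted to our rules.

\begin{lemma}\label{lem:mean}
There is a symmetric function $m:\Theta^2\to\Theta$, weakly increasing in each variable and with $m(\theta,\theta)=\theta$, that has the following property for all $\alpha\le\beta$. A budget $B$ clears $m(\alpha,\beta)$ if and only if white has a bid $b$ such that $W(B,b)$ clears $\alpha$, and $L(B,b')$ clears $\beta$ for every bid $b'>b$ of black.

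In the discrete setting $m(\alpha,\beta)=\floor{(\alpha+\beta)/2}$. In the continuous setting $m$ is strictly increasing in each variable.
\end{lemma}

\begin{proof}
In the discrete setting, white's highest bid that clears $\alpha$ is $b=B-\alpha$. All higher bids of black clear $\beta$ exactly when $B+b+1\ge\beta$; this inequality also holds when he has no higher bid. So the condition is $B\ge\floor{(\alpha+\beta)/2}$, which implies $b\ge0$.

In the continuous setting, let $0<B<1$ and $\alpha\le B\le\beta$. Let $c_1(B,\alpha)$ be the unique bid with $W(B,b)=\alpha$, and $c_2(B,\beta)$ the unique bid with $L(B,b)=\beta$. By (R2) both are continuous. Also, $c_1$ strictly increases in $B$ and strictly decreases in $\alpha$, while $c_2$ strictly decreases in $B$ and strictly increases in $\beta$. For $\alpha<\beta$ we have $c_1\to0$ as $B\downarrow\alpha$ and $c_2\to0$ as $B\uparrow\beta$. Hence $c_1=c_2$ at exactly one $B\in(\alpha,\beta)$, which we call $m(\alpha,\beta)$. It strictly increases in both variables. This remains true after we set $m(\theta,\theta)=\theta$ and extend $m$ by symmetry.

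If $\alpha=\beta$, the equivalence follows by taking $b=0$. Let $\alpha<\beta$. If $B\ge\beta$, both sides hold, again with $b=0$. If $B\le\alpha$, both fail: white clears $\alpha$ with no positive bid, and a small bid of black does not clear $\beta$. For $\alpha<B<\beta$, white's highest bid clearing $\alpha$ is $c_1(B,\alpha)$, and the supremum of black's bids not clearing $\beta$ is $c_2(B,\beta)$. The condition is then $c_1\ge c_2$, that is, $B\ge m(\alpha,\beta)$.
\end{proof}

For the Taxman rule and $\alpha\le\beta$, this gives the known mean
$m(\alpha,\beta)=\frac{\beta+(1-\tau)\alpha}{2-\tau+\tau(\beta-\alpha)}$.

\subsection{Merging two staircases}

Suppose that the continuations at the two children of a state are staircases $f$ and $h$. We use the same letters for the children. The \emph{result} of an action is the value of the named staircase at the budget that arises if the action wins. The \emph{round} at $B$ is the one-shot game whose outcome is the result of the winning action.

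Let $P=\{p_1,\ldots,p_q\}$ be a list of outcomes, increasing for white and decreasing for black, such that every value of $f$ or $h$ is in $P$ or is dominated by a member of $P$. Add a fictitious $p_0$ that white ranks last, and a fictitious $p_{q+1}$ that black ranks last. Then for $0\le j\le q$,
\begin{equation}\label{eq:excl}
\text{no value $t$ of $f$ or $h$ satisfies both }t\succ_1p_j\text{ and }t\succ_2p_{j+1}.
\end{equation}
Define
\begin{equation}\label{eq:merge}
\theta_j=m(\alpha_j,\beta_j),\quad\text{where}\quad
\begin{aligned}
\alpha_j&=\min\{A_f(p_j),A_h(p_j)\},\\
\beta_j&=\max\{D_f(p_{j+1}),D_h(p_{j+1})\}.
\end{aligned}
\end{equation}
Then $0=\theta_0\le\cdots\le\theta_q=\omega$. The staircase that equals $p_j$ on $\seg{\theta_{j-1}}{\theta_j}$ is the \emph{merge} of $f$ and $h$ with respect to $P$.

Intuitively, at the boundary between $p_j$ and $p_{j+1}$, white bids only for outcomes that she prefers to $p_j$, and black only for outcomes that he prefers to $p_{j+1}$. Indeed, when $\alpha_j\le\beta_j$, Lemma~\ref{lem:mean} says that
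\begin{equation}\label{eq:pass}
B\text{ clears }\theta_j\iff
\begin{array}{l}
\text{white has an action with result $\succ_1p_j$, and black}\\
\text{has no action with a higher bid and result $\succ_2p_{j+1}$.}
\end{array}
\end{equation}

For the rest of this section, fix $p=p_j$ with $1\le j\le q$, write $p^-=p_{j-1}$ and $p^+=p_{j+1}$, and \emph{assume that $p$ is a value of $f$}, taken exactly on $\seg ae$. By \eqref{eq:excl} and the monotonicity of $f$,
\begin{equation}\label{eq:ae}
A_f(p^-)=D_f(p)=a,\qquad A_f(p)=D_f(p^+)=e.
\end{equation}
In particular $\alpha_{j-1}\le a\le\beta_{j-1}$ and $\alpha_j\le e\le\beta_j$. So \eqref{eq:pass} applies to both cuts, and for $B\in\seg{\theta_{j-1}}{\theta_j}$ it gives:
\begin{itemize}
\item[(L)] White has an action with result $\succ_1p^-$, such that no higher bid of black has a result $\succ_2p$.
\item[(U)] Every action of white with result $\succ_1p$ can be outbid by an action of black with result $\succ_2p^+$.
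\end{itemize}

\begin{lemma}\label{lem:width}
In the continuous setting $\theta_{j-1}<\theta_j$. In the discrete setting $\theta_j-\theta_{j-1}\ge\floor{(e-a)/2}$.
\end{lemma}

\begin{proof}
Put $a'=D_h(p)$, $a''=A_h(p^-)$, $e'=D_h(p^+)$ and $e''=A_h(p)$. Then $a'\le e'$ and $a''\le e''$. By \eqref{eq:excl}, also $a'\le a''$ and $e'\le e''$. By \eqref{eq:ae}, $\alpha_{j-1}=\min\{a,a''\}$ and $\beta_{j-1}=\max\{a,a'\}$. One of these is $a$, and the other is the median $a^*$ of $a,a',a''$. Thus $\theta_{j-1}=m(a,a^*)$. Likewise $\theta_j=m(e,e^*)$, where $e^*$ is the median of $e,e',e''$. Since $a<e$ and $a^*\le e^*$, both claims follow from Lemma~\ref{lem:mean}.
\end{proof}

\subsection{Steering the equilibrium}

The next lemma is the key step. It assumes nothing about which player would like to move to $f$.

\begin{lemma}\label{lem:steer}
For every $B\in\seg{\theta_{j-1}}{\theta_j}$, the round at $B$ has a pure equilibrium in which the winner moves to $f$ and the result is $p$.
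\end{lemma}

\begin{proof}
Call an action of player $i$ \emph{tempting} if its result is $\succ_ip$. For black we consider only positive bids, since his zero bid never wins. A bid is tempting if it is part of a tempting action. A pair of actions with result $p$ is an equilibrium if:
\begin{enumerate}[label=(E\arabic*)]
\item neither player has a tempting bid that wins against the other's bid;
\item the winner does not prefer the result of the loser's action to $p$, or the loser is black and bids $0$.
\end{enumerate}
If white has a tempting bid, then she has a highest one, which we denote by $u$. In the continuous setting this is because (U) forces $B<1$, so $W(B,\cdot)$ is continuous. We also use two consequences of \eqref{eq:excl} and the monotonicity of $h$:
\begin{enumerate}[label=(O\arabic*)]
\item If $h(B')\succ_1p^-$ for some $B'\le B$, then black has no tempting action at $h$.
\item If $h(B')\succ_2p^+$ for some $B'\ge B$, then white has no tempting action at $h$.
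\end{enumerate}

\medskip\noindent
Case 1: Either $B$ clears $e$, or $B\in\seg ae$ and $h(B)\preceq_1p$. Here white will win.

We first choose a bid $b_1$ of white such that $W(B,b_1)$ clears $a$ and black has no tempting bid above $b_1$. If black has no tempting bid, take $b_1=0$. Otherwise he is tempted at $h$, since $B$ clears $a$. By (O1), the action in (L) then names $f$, and by \eqref{eq:ae} its bid will do.

If $B\in\seg ae$, white has no tempting action. She plays $(b_1,f)$ and black bids $0$. The result is $p$, and (E1) and (E2) hold.

Suppose that $B$ clears $e$, so white is tempted at $f$. By (U), black has an action with bid $b>u$ and result $\succ_2p^+$. As $L(B,b)$ clears $e$, this action names $h$, by \eqref{eq:ae}. By (O2), white is tempted only at $f$, and so $W(B,u)=e$. Choose $b_2\in(u,b]$, affordable for white, with $W(B,b_2)\in\seg ae$. In the discrete setting take $b_2=u+1$. In the continuous setting $0<e\le B<1$, so any bid slightly above $u$ works. Let black play $(b_2,h)$ and white play $(\max\{b_1,b_2\},f)$. White wins, the result is $p$, and (E1) holds by the choice of $b_1$ and $b_2$. Since $b_2\le b$, the result of black's action is $\succ_2p^+$. By \eqref{eq:excl} it is $\preceq_1p$, which gives (E2).

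\medskip\noindent
Case 2: Either $B$ does not clear $a$, or $B\in\seg ae$ and $h(B)\succ_1p$. Here black will win.

Let $v$ be the supremum of black's tempting bids, or $0$ if there are none. We claim that white can afford the action $(v,h)$, and that its result is $\succ_1p^-$. If $B\in\seg ae$, then $v=0$ by (O1), and the claim is clear. If $B$ does not clear $a$, then the action in (L) names $h$, by \eqref{eq:ae}. Its bid is at least $v$, and lowering the bid to $v$ can only improve the result for white.

Next we find a bid $b_2$ of black that exceeds $v$ and every tempting bid of white, and satisfies $L(B,b_2)\in\seg ae$. There are two candidates.
\begin{itemize}
\item Suppose that white has a tempting action. It names $h$, as $B$ does not clear $e$. By (U), black has an action with bid $b'>u$ and result $\succ_2p^+$. By (O2) it names $f$, so $L(B,b')$ does not clear $e$.
\item Suppose that $B$ does not clear $a$. By the claim and (O1), black's tempting bids are the positive $b$ for which $L(B,b)$ does not clear $a$. Hence some $b''>v$ has $L(B,b'')\in\seg ae$. In the discrete setting take $b''=v+1$. In the continuous setting $0<v\le B<a<1$, so $L(B,v)=a$ and any bid slightly above $v$ works.
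\end{itemize}
At least one of $b',b''$ is defined. Let $b_2$ be the larger of those that are. It has the required properties; note that if only $b'$ is defined, then $v=0$ and $B$ clears $a$. Let white play $(v,h)$ and black play $(b_2,f)$. Black wins, the result is $p$, and (E1) holds. The result of white's action is $\succ_1p^-$, so by \eqref{eq:excl} it is $\preceq_2p$, which gives (E2).
\end{proof}

\section{Efficiency on Binary Graphs}\label{sec:main}

We can now state and prove our main result.

\begin{theorem}\label{th:main}
Let $G$ be a binary game structure, possibly with cycles. Suppose that bids are continuous under a regular payment rule, or discrete with $M\ge2^{d-1}-1$ chips. Then there is a PSPE with the following properties.
\begin{enumerate}[label=(\Alph*)]
\item It is monotone.
\item It is Pareto-optimal.
\item It is Pareto-surjective if bids are continuous or $M\ge2^d-1$. In the discrete setting, each $p\in P(s)$ is attained from $s$ under at least $\floor{(M+1)/2^{\dist(s,p)}}$ budgets.
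\item From every $(s,B)$, play follows a shortest path to its outcome.
\end{enumerate}
At each nonterminal $s$, the map $\mu_s$ is the merge, with respect to $P(s)$, of the maps at the two children.
\end{theorem}

Intuitively, we first solve the equations \eqref{eq:merge} at all states simultaneously. On a cycle, such a solution might promise an outcome that is never delivered. Lemma~\ref{lem:steer} lets us rule this out by always moving one step closer to the promised outcome.

\begin{proof}
\emph{The outcome maps.} We construct staircases $\mu_s$ with values in $P(s)$ that satisfy the last sentence of the theorem. At a terminal, $\mu_s$ is constant. We treat the other strongly connected components from the bottom up. All states of a component $C$ reach the same outcomes, so they have a common set $P(s)=\{p_1,\ldots,p_q\}$.

For $0<j<q$ define $\Phi_j:\Theta^C\to\Theta^C$ as follows. The $s$-coordinate of $\Phi_j(\theta)$ is given by \eqref{eq:merge} for the children of $s$. For a child $x\notin C$ we use the known staircase $\mu_x$. For a child $x\in C$ we substitute $\theta_x$ for both $A(p_j)$ and $D(p_{j+1})$. The map $\Phi_j$ is order-preserving on a complete lattice, so it has a least fixed point $\theta^j$, which lies below every $\theta$ with $\Phi_j(\theta)\le\theta$ \citep{Tarski}. Since $\Phi_j\le\Phi_{j+1}$ pointwise, we get $\theta^j\le\theta^{j+1}$.

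Put $\theta_s^0=0$ and $\theta_s^q=\omega$, and let $\mu_s=p_j$ on $\seg{\theta_s^{j-1}}{\theta_s^j}$. For $x\in C$ we now have $A_{\mu_x}(p_j)=D_{\mu_x}(p_{j+1})=\theta^j_x$. So the fixed-point equations say precisely that each $\mu_s$ is the required merge.

\medskip\noindent
\emph{Their ranges.} For a nonterminal $s$ and $p\in P(s)$, fix a child $c(s,p)$ on a shortest path from $s$ to $p$. This child reaches $p$ and reaches only outcomes in $T(s)$, so $p\in P(c(s,p))$. Apply Lemma~\ref{lem:width} with $f=\mu_{c(s,p)}$, by induction on $\dist(s,p)$. In the continuous setting, it shows that $p$ is a value of $\mu_s$. In the discrete setting, it shows that $\mu_s=p$ on at least $\floor{(M+1)/2^{\dist(s,p)}}$ budgets. Since $\dist(c(s,p),p)\le d-1$ and $M+1\ge2^{d-1}$, in both settings $p$ is a value of $\mu_{c(s,p)}$.

\medskip\noindent
\emph{The equilibrium.} At $(s,B)$, let $p=\mu_s(B)$, and let the players use the actions of Lemma~\ref{lem:steer} with $f=\mu_{c(s,p)}$. Play moves to a pair $(s',B')$ with $\mu_{s'}(B')=p$ and $\dist(s',p)=\dist(s,p)-1$. Hence it ends at $p$ after $\dist(s,p)$ rounds. Thus $\mu_s$ is the outcome map of this profile, and (A)--(D) hold.

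Finally, suppose that player $i$ deviates arbitrarily from $(s,B)$ onward. The prescribed actions form an equilibrium of every round, so the value of $\mu$ at the current pair never improves for $i$. If play ends, its outcome is therefore $\preceq_i\mu_s(B)$. If it does not end, $i$ is worse off by assumption.
\end{proof}

\paragraph{Example: Rotation}
Consider the negotiation from the introduction, with a cycle $x\to y\to z\to x$ whose states have exits to $(4,0)$, $(0,4)$ and $(3,3)$, respectively. Under the continuous Richman rule, the cut between $(0,4)$ and $(3,3)$ satisfies $\theta_x=\theta_y/2$, $\theta_y=(\theta_z+1)/2$ and $\theta_z=\theta_x/2$. Thus $\theta_x=2/7$. For the cut between $(3,3)$ and $(4,0)$, the last equation becomes $\theta_z=(\theta_x+1)/2$, and $\theta_x=3/7$. Starting at $x$, the compromise is adopted exactly when $2/7\le B<3/7$.

\subsection{Relation to the Bottom Equilibrium}\label{sec:bottom}

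MKT show that, under their assumptions, the Bottom Equilibrium is obtained by simulating an ascending auction at each state, from the leaves up (Algorithm~2 and Lemma~8 there). We now show that this auction computes the merge, for any number of chips.

The auction at budget $B$ runs as follows. If one child is weakly better for both players at $B$, both name it and bid $0$. Otherwise, label the children so that white prefers $f(B)$ and black prefers $h(B)$. Put $x_b=f(B-b)$ and $y_b=h(B+b)$, and consider the offers $x_0,y_1,x_1,y_2,\ldots$, made alternately by white and black. The first standing offer is $x_0$. The next offer replaces it if its bidder can afford it and strictly prefers it; otherwise the auction stops. The final bids are $(b,b)$ if it stops at $x_b$, and $(b-1,b)$ if it stops at $y_b$. White names $f$ and black names $h$.

\begin{lemma}\label{lem:auction}
In the discrete setting, let $f,h$ be staircases, and let $P$ be the set of undominated outcomes among their values. The ascending auction at $B$ ends in an equilibrium of the round, and its result is the value of the merge at $B$.
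\end{lemma}

\begin{proof}
Let $z$ be the result of the auction and $p$ the value of the merge. Since $p$ is a value of $f$ or $h$, both (L) and (U) hold. If $z\ne p$, then $p$ dominates $z$, or $z\succ_1p$, or $z\succ_2p$. By \eqref{eq:excl}, the second case implies $z\preceq_2p^+$ and the third implies $z\preceq_1p^-$.

Suppose first that the players agree on a child. By monotonicity the zero bids are an equilibrium. If $p$ dominated $z$, it would dominate both $f(B)$ and $h(B)$, which is impossible as $p$ is a value of $f$ or $h$. In the other two cases, (U) or (L) gives a profitable deviation. So $z=p$.

Now suppose that they disagree. The winner strictly prefers $z$ to the result of the loser's action. By monotonicity, the winner cannot beat that result at the loser's child, or beat $z$ with a higher bid. The loser declined or could not afford the next offer. By monotonicity, the loser gains nothing from still higher bids or from the winner's child. So we have an equilibrium, and it remains to exclude the three cases.

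\emph{$p$ dominates $z$.} Then $p$ is a value of the loser's staircase. If $z=x_b$, then $y_b\prec_1z\prec_1p$, so $p=y_{b'}$ for some $b'>b$. If $z=y_b$, then $x_{b-1}\prec_2z\prec_2p$, so $p=x_{b'}$ for some $b'\ge b$. Either way the loser has a profitable deviation.

\emph{$z\succ_1p$.} Let $b$ be white's final bid. If $x_b\succ_1p$, then (U) gives black a profitable deviation. So $x_b\preceq_1p$ and $z=y_{b+1}$. Then $x_b\prec_2z\prec_2p$, so $p$ dominates $x_b$ and must be a value of $h$. But $y_b\prec_1x_b\prec_1p\prec_1y_{b+1}$, so $h$ skips $p$.

\emph{$z\succ_2p$.} Let $b$ be black's final bid. The bid in (L) is below $b$, or else white has a profitable deviation. Hence $b\ge1$ and $y_b\preceq_2p$, so $z=x_b$. Then $y_b\prec_1z\prec_1p$, so $p$ dominates $y_b$ and must be a value of $f$. But $x_{b-1}\prec_2y_b\prec_2p\prec_2x_b$, so $f$ skips $p$.
\end{proof}

\begin{proposition}\label{prop:bottom}
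In an acyclic binary game with any number $M$ of chips, the ascending auctions form a monotone PSPE. If $M\ge2^{d-1}-1$, this PSPE has the same outcomes as the one in Theorem~\ref{th:main}, and so satisfies (A)--(C).
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:auction} by induction on the height. A merge is a staircase, which proves the first claim. If $M\ge2^{d-1}-1$, every $p\in P(s)$ is a value of $\mu_{c(s,p)}$. So the set $P$ in the lemma is $P(s)$, and the two recursions coincide.
\end{proof}

\subsection{Low budget resolution}

Neither bound on $M$ can be lowered, even for trees. The examples adapt the chain used in Proposition~11 of MKT.\footnote{That proposition asserts inefficiency in a game of height $k$ for all $1<M<2^{k-1}$. The last value, $M=2^{k-1}-1$, has to be excluded: with that many chips, black can win $k-1$ successive rounds by paying $1,2,\ldots,2^{k-2}$.} Let $H_r$ have states $x_r,\ldots,x_0$, where $x_0$ is a terminal with outcome $p$, and for $i\ge1$ the children of $x_i$ are $x_{i-1}$ and a terminal with outcome $w$. Let $H_r^+$ have a new root, whose children are $x_r$ and a terminal with outcome $z$.

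\begin{proposition}\label{prop:tight}
Let $w\succ_1p\succ_1z$ and $p\succ_2z\succ_2w$, so that $d(H_d)=d(H_{d-1}^+)=d$.
\begin{enumerate}[label=(\alph*)]
\item If $M<2^d-1$, no PSPE of $H_d$ reaches the efficient outcome $p$ from the root, under any budget.
\item If $1\le M<2^{d-1}-1$ and black holds all the chips, every PSPE of $H^+_{d-1}$ ends in the dominated outcome $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
In $H_r$, let white always bid her whole budget and name $w$. Each time black outbids her, her budget rises from $B$ to at least $2B+1$. He can do so $r$ times only if $M\ge2^r-1$. This proves (a). In (b), it shows that moving to $x_{d-1}$ always leads to $w$. Black can secure $z$ by bidding one chip at the root, and he prefers $z$ to $w$.
\end{proof}

\subsection{Discrete Poorman bids}

When whole chips are paid to the bank, the game depends on both budgets and not just on their ratio. We can still apply the preceding results, because each single round looks like a Richman round.

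\begin{theorem}\label{th:poor}
Let $G$ be acyclic and binary, with integer budgets and bids, and with winning bids paid to the bank. There are a PSPE, with outcome maps $\nu_s(B_1,B_2)$, and a number $n_0$ such that the following holds at every state $s$. On the region $B_1+B_2\ge n_0$, the map $\nu_s$ takes values in $P(s)$, and it weakly improves for each player when that player's budget grows or the opponent's shrinks. Moreover, every $p\in P(s)$ is attained by some split of each total $n\ge n_0$.
\end{theorem}

\begin{proof}
Let $\mu$ be given by Theorem~\ref{th:main} for the continuous Poorman rule. We use induction on the height $k$ of $s$, and add the following claim, which implies the last sentence of the theorem.
\begin{itemize}
\item[($*$)] Let $B\in(0,1)$ not be a cut of $\mu_s$. Along any sequence of budget pairs with $B_1+B_2\to\infty$ and $B_1/(B_1+B_2)\to B$, eventually $\nu_s=\mu_s(B)$.
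\end{itemize}
Terminals are trivial, so let $k\ge1$. As MKT observed, a finite round has a pure equilibrium whatever the continuations are. Start with white's best action against a zero bid. As long as the current loser can strictly gain by outbidding, let that player switch to the best such action. Bids rise, so the process stops, and it stops at an equilibrium. We use this equilibrium wherever no other is specified below.

Call $(B_1,B_2)$ \emph{one-sided} if $B_1\ge kB_2$ or $B_2\ge k(B_1+1)$. Then white or black, respectively, can win all remaining rounds, and so obtains his or her favorite outcome in $T(s)$ in any PSPE. The same is true with continuous bids, so here $\nu_s=\mu_s(B_1/(B_1+B_2))$.

Now let the pair not be one-sided, and let $n=B_1+B_2$ be large. Then both budgets are at least $(n-k)/(k+1)$. The pairs that can arise after one round lie on the chain
\[
(0,B_2),\ (1,B_2),\ \ldots,\ (B_1,B_2),\ (B_1,B_2-1),\ \ldots,\ (B_1,0).
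\]
Label them $0,\ldots,n$. The round is then exactly a discrete Richman round with $n$ chips, of which white holds $B_1$. Along the chain, the total is at least $\min\{B_1,B_2\}$, and white's share rises from $0$ to $1$ in steps of at most $1/\min\{B_1,B_2\}$. By induction, for each child $x$ the map $\nu_x$ is a staircase along the chain, and by ($*$) its range is all of $P(x)$. Let the players use the ascending auction. By Lemma~\ref{lem:auction}, this is an equilibrium of the round, with result in $P(s)=\{p_1,\ldots,p_q\}$. Furthermore, $\nu_s\succ_1p_j$ exactly when the right side of \eqref{eq:pass} holds.

If $B_1$ grows or $B_2$ shrinks, that condition continues to hold with the same action of white, by monotonicity at the children. Such a change also preserves being one-sided for white, and the reverse change preserves being one-sided for black. So $\nu_s$ is monotone for white on large totals. As its values lie in $P(s)$, it is monotone for black as well.

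It remains to prove ($*$) for sequences of pairs that are not one-sided. Fix $0<j<q$, and let $\theta_j=m(\alpha_j,\beta_j)$ be the corresponding cut of $\mu_s$. Let $u$ be white's highest bid with a result $\succ_1p_j$, and $v$ black's highest bid with a result $\succ_2p_{j+1}$, each set to $0$ if there is no such bid. By ($*$) and monotonicity at the children, the ratio $u/n$ tends to $c_1(B,\alpha_j)$ if $B>\alpha_j$, and to $0$ otherwise. Likewise $v/n$ tends to $c_2(B,\beta_j)$ if $B<\beta_j$, and to $0$ otherwise. By the construction of $m$ in Lemma~\ref{lem:mean}, the first limit is strictly larger if $B>\theta_j$, and strictly smaller if $B<\theta_j$. So eventually $\nu_s\succ_1p_j$ if and only if $B>\theta_j$, which proves ($*$).
\end{proof}

\section{Limits of Efficiency}\label{sec:limits}

\subsection{Three or more players}

With more players, let ties be broken by a fixed priority order. The winner pays her bid, which may go to the bank or be divided in any way between the bank and the other players. Bids may be discrete or continuous. MKT expected that efficient equilibria need not exist in this setting. We show that this is so for every choice of budgets with three active players.

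\begin{proposition}\label{prop:three}
For any initial budgets, at least three of which are positive, there is a binary tree with three outcomes in which every PSPE ends in a Pareto-dominated outcome.
\end{proposition}

\begin{proof}
Normalize the initial total to $1$. Let player~1 be the richest player, with ties broken by priority. Choose $\delta>0$ such that two other players have at least $\delta$ each, and choose $r>1/\delta$. We use the tree $H_r^+$. Player~1 ranks the outcomes $p\succ z\succ w$, and all the others rank them $w\succ p\succ z$. Thus $p$ dominates $z$.

We claim that every PSPE leads from $x_i$ to $w$ whenever $B_1<i\delta$ and some other player has at least $\delta$. This is vacuous for $i=0$. For $i\ge1$, let $j$ be the richest player other than~1, with ties broken by priority. Suppose that $j$ bids everything and names $w$. Only player~1 can defeat this bid, and she must pay at least $\delta$ to do so. Play then moves either to $w$, or to $x_{i-1}$ with $B_1<(i-1)\delta$ and $B_j\ge\delta$. By induction the outcome is $w$. So $j$ can secure his favorite outcome, and the claim follows.

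At the root only one player pays. Afterwards, some player other than~1 still has at least $\delta$, and $B_1\le1<r\delta$. Hence moving to $x_r$ always leads to $w$. Player~1 can secure $z$ by bidding everything, and she prefers $z$ to $w$. So the outcome is $z$.
\end{proof}

\subsection{Random tie-breaking}

Return to two players and the Richman rule. Suppose that ties are broken by a fair coin, and that players maximize expected utility. MKT conjectured that existence and optimality both survive this change. Neither does.

\begin{proposition}\label{prop:random}
Let bids be continuous, or discrete with $M$ a positive multiple of $4$. There is a binary game of height two with no PSPE. There is another in which, for a suitable initial budget, every PSPE reaches a dominated outcome with probability $1/4$.
\end{proposition}

\begin{proof}
We use the tree $H_1^+$, and write budgets and bids as fractions of the total. In both games white prefers $w$ and black prefers $p$. So at $x_1$ the richer player decides, and equal budgets give an even lottery between $w$ and $p$.

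For the first game let $w=(4,0)$, $p=(0,4)$, $z=(1,1)$ and $B=1/4$. White's actions naming $x_1$ have result $(0,4)$. Black's action $(b,x_1)$ has result $(0,4)$, $(2,2)$ or $(4,0)$, according as $b$ is below, equal to or above $1/4$. White guarantees $1$ by playing $(1/4,z)$, so she gets at least $1$ in any equilibrium. There are three possibilities for her action.
\begin{itemize}
\item She bids below $1/4$. By matching her bid and naming $x_1$, black gets at least $5/2$. So his equilibrium bid is also below $1/4$, and the result is a lottery over $(1,1)$ and $(0,4)$. No such lottery gives white at least $1$ and black at least $5/2$.
\item She plays $(1/4,x_1)$. Black's best reply gives him $4$, leaving her $0$.
\item She plays $(1/4,z)$. Black's only best reply is $(1/4,x_1)$, which gives each player $3/2$. But then white would get $2$ by bidding $0$.
\end{itemize}
Thus there is no pure equilibrium.

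For the second game let $w=(8,0)$, $p=(1,3)$, $z=(2,4)$ and $B=3/4$, so that $z$ dominates $p$. Black's actions naming $x_1$ have result $w$. White's action $(1/4,x_1)$ has result $(9/2,3/2)$, and guarantees her $13/4$. A higher bid gives her at most $2$. Against any remaining action black can get his maximum of $4$, leaving her $2$. So in equilibrium she plays $(1/4,x_1)$. Black's only best reply is $(1/4,z)$, and this pair is an equilibrium. It reaches $p$ with probability $1/4$.
\end{proof}

\subsection{Desirable draws}

Theorem~\ref{th:main} needs some assumption on endless play. Let the root have children $z$ and $x$, and let $x$ have a loop and an exit to $t$. Suppose that white ranks the outcomes $t\succ\text{draw}\succ z$, and black ranks them $\text{draw}\succ z\succ t$. Under the Richman rule, white forces $t$ from $x$ by always bidding everything, since her budget becomes positive and then doubles each time she is outbid. So if black is richer at the root, every equilibrium ends in $z$, although both players prefer the draw.

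\section{Discussion and Related Work}

For two players and binary moves, efficiency does not depend on who receives the winning bid, or on the game being acyclic. The recursion \eqref{eq:merge} also makes the outcome easy to compute in acyclic games. Let $T$ be the set of outcomes. Once $T$ is sorted, each merge is a linear scan, so under any Taxman rule all the maps $\mu_s$ are found with $O(|S||T|)$ arithmetic operations. The algorithm of MKT for the Richman rule takes $O(|S||T|^4)$.

\subsection{Related Work}

\paragraph{Zero-sum bidding games}
The three payment rules and their threshold averages are due to \citet{LLPU,LLPSU}. With two outcomes and opposed preferences, \eqref{eq:merge} reduces to these averages. Rounded averages for discrete bids go back to \citet{DP}, who break ties differently. The theory was extended to infinite-duration objectives by \citet{AHC}, \citet{AHI} and \citet{AHZ}, and \citet{AAH} study how determinacy depends on tie-breaking. \citet{AMSTZ} prove that in acyclic zero-sum Poorman games the discrete thresholds converge to the continuous ones. Claim ($*$) in Theorem~\ref{th:poor} is a general-sum analogue of their result.

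\paragraph{General-sum bidding games}
The model, the three properties and the ascending auction all come from MKT. So does the idea behind Lemma~\ref{lem:auction} that efficiency at a state follows from surjectivity at its children. To our knowledge, theirs was the only efficiency theorem for bidding games with arbitrary preferences. \citet{HDM} analyze sequential auctions of identical items between two budget-constrained bidders who pay the seller.

\paragraph{More than two players}
\citet{AM} prove that pure Nash equilibria exist in multi-player discrete-bidding games with win-or-lose objectives. \citet{BGHKMN} obtain existence results for continuous bids and bounded-horizon objectives. Both papers show that a player's fortunes depend on how her opponents' money is divided among them. Proposition~\ref{prop:three} shows that this can make every subgame-perfect equilibrium inefficient.

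\subsection{Future Work}

Our results are least complete for discrete Poorman bids. Theorem~\ref{th:poor} does not cover cycles, and we have not determined the least possible $n_0$. It would also be interesting to know exactly which rankings of a draw are compatible with Theorem~\ref{th:main}. Finally, the example in Proposition~\ref{prop:three} relies on only one player paying in each round. Perhaps a rule under which several players pay for a move together can restore efficiency.

\begin{thebibliography}{99}\small

\bibitem[Aghajohari et al.(2021)]{AAH}
M.~Aghajohari, G.~Avni, T.~A. Henzinger. Determinacy in discrete-bidding infinite-duration games. \emph{Logical Methods in Computer Science} 17(1), 2021.

\bibitem[Avni et al.(2019)]{AHC}
G.~Avni, T.~A. Henzinger, V.~Chonev. Infinite-duration bidding games. \emph{Journal of the ACM} 66(4), 2019.

\bibitem[Avni et al.(2018)]{AHI}
G.~Avni, T.~A. Henzinger, R.~Ibsen-Jensen. Infinite-duration poorman-bidding games. In \emph{WINE}, 2018. arXiv:1804.04372.

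\bibitem[Avni et al.(2021)]{AHZ}
G.~Avni, T.~A. Henzinger, \DJ.~\v Zikeli\'c. Bidding mechanisms in graph games. \emph{Journal of Computer and System Sciences} 119, 2021.

\bibitem[Avni et al.(2023)]{AMSTZ}
G.~Avni, T.~Meggendorfer, S.~Sadhukhan, J.~Tkadlec, \DJ.~\v Zikeli\'c. Reachability poorman discrete-bidding games. In \emph{ECAI}, 2023. arXiv:2307.15218.

\bibitem[Avni and Murra(2026)]{AM}
G.~Avni, F.~Murra. Multi-player discrete-bidding games; determinacy, equilibria, and complexity. arXiv:2607.27456, 2026.

\bibitem[Brice et al.(2026)]{BGHKMN}
L.~Brice, E.~Goharshady, T.~Henzinger, P.~Kebis, K.~Mallik, S.~P. Nayak. Multiplayer bidding games. arXiv:2612.02136, 2026.

\bibitem[Develin and Payne(2010)]{DP}
M.~Develin, S.~Payne. Discrete bidding games. \emph{Electronic Journal of Combinatorics} 17(1), R85, 2010.

\bibitem[Huang et al.(2012)]{HDM}
Z.~Huang, N.~R. Devanur, D.~Malec. Sequential auctions of identical items with budget-constrained bidders. arXiv:1209.1698, 2012.

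\bibitem[Lazarus et al.(1996)]{LLPU}
A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, D.~Ullman. Richman games. In \emph{Games of No Chance}, MSRI Publications 29, 439--449, 1996.

\bibitem[Lazarus et al.(1999)]{LLPSU}
A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, W.~R. Stromquist, D.~H. Ullman. Combinatorial games under auction play. \emph{Games and Economic Behavior} 27(2), 229--264, 1999.

\bibitem[Meir et al.(2018)]{MKT}
R.~Meir, G.~Kalai, M.~Tennenholtz. Bidding games and efficient allocations. \emph{Games and Economic Behavior} 112, 166--193, 2018. Numbering follows arXiv:1311.0913.

\bibitem[Tarski(1955)]{Tarski}
A.~Tarski. A lattice-theoretical fixpoint theorem and its applications. \emph{Pacific Journal of Mathematics} 5(2), 285--309, 1955.

\end{thebibliography}

\end{document}
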